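# Cross blocking characterizes Blaschke manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed Riemannian manifold of dimension at least two that is not a round real projective space. We show that for every $\varepsilon>0$ there are two distinct points, at distance less than $\operatorname{inj}(M)+\varepsilon$, joined by three light rays with pairwise disjoint interiors. It follows that a closed manifold has cross blocking if and only if it is a Blaschke manifold. This proves the cross blocking conjecture of Lafont and Schmidt in all odd dimensions, for all manifolds that are not simply connected, and for all rational homology spheres. In general it shows that their conjecture is equivalent to the Blaschke conjecture. It also shows that, in the sphere theorem of Schmidt and Souto, sphere blocking can be replaced by finite blocking at a single point.

## 1. Introduction

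Throughout, $M$ is a closed connected smooth Riemannian manifold of dimension $n\ge2$.

A *light ray* from $x$ to $y$ is a nonconstant geodesic segment $c:[0,L]\to M$ from $x$ to $y$ whose interior $c((0,L))$ avoids $x$ and $y$. The *blocking number* $b(x,y)$ is the least cardinality of a set meeting the interior of every light ray from $x$ to $y$. We say that $M$

- has *cross blocking* if $b(x,y)\le2$ whenever $0<d(x,y)<\operatorname{diam}M$;
- has *sphere blocking* if $b(x,x)=1$ for all $x$;
- is *Blaschke* if $\operatorname{inj}M=\operatorname{diam}M$.

### Previous results

Lafont and Schmidt [LS] conjectured that $M$ has cross blocking if and only if it is a compact rank one symmetric space (CROSS). They proved that Blaschke manifolds have cross blocking, and they expected the converse. They obtained the converse for even-dimensional manifolds of positive curvature, under an extra regularity assumption on the blocking sets.

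The strongest earlier results that I know of are due to Schmidt and Souto [SS]:

1. Cross blocking and sphere blocking together characterize round spheres.
2. A surface with cross blocking is a round $S^2$ or $\mathbb{RP}^2$.
3. A manifold with cross blocking that is not Blaschke has a simple closed geodesic of length $2\operatorname{inj}M$.

To my knowledge, neither the conjecture nor the implication "cross blocking implies Blaschke" was known in any dimension $n\ge3$.

### New results

A *theta* between distinct points $x,y$ is a triple of light rays from $x$ to $y$ with pairwise disjoint interiors. If a theta exists, then $b(x,y)\ge3$.

**Theorem A.** *Suppose $M$ is not isometric to a round $\mathbb{RP}^n$. Then for every $\varepsilon>0$ there is a theta between two points $x,y$ with*
$$0<d(x,y)<\operatorname{inj}M+\varepsilon .$$

The exception is necessary, because $b(x,y)=2$ for all distinct points of a round $\mathbb{RP}^n$. So the condition "$b(x,y)\le2$ for all $x\neq y$" characterizes round real projective spaces. The constant $\operatorname{inj}M$ is optimal, because a round sphere has no theta at smaller distance.

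**Theorem B.** *$M$ has cross blocking if and only if $M$ is a Blaschke manifold.*

**Corollary C.** *Let $M$ have cross blocking.*

1. *All geodesics of $M$ are simple and closed of length $2\operatorname{diam}M$, and $M$ has the integral cohomology ring of a CROSS.*
2. *If $n$ is odd, or $\pi_1(M)\ne1$, or $M$ is a rational homology sphere, then $M$ is a round $S^n$ or a round $\mathbb{RP}^n$.*
3. *If $b(x,x)<\infty$ for one point $x$, then $M$ is a round sphere.*

Parts 2 and 3 contain the two theorems of [SS].

The Blaschke conjecture asserts that every Blaschke manifold is a CROSS. By Theorem B, **the Lafont–Schmidt conjecture is equivalent to the Blaschke conjecture in each dimension**. According to the note added to [So], a proof of the Blaschke conjecture is claimed in an OpenAI preprint of October 6, 2026. If that proof is correct, Theorem B completes the proof of the Lafont–Schmidt conjecture. I have not checked that preprint, and Theorems A and B and Corollary C do not depend on it.

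### Outline

Schmidt and Souto observed that, in the absence of thetas, a chord of a closed geodesic of length $2\operatorname{inj}M$ must be a loop. They excluded such loops by assuming sphere blocking.

We study instead the geodesics that stay near this closed geodesic for almost two turns. The absence of thetas then constrains all Jacobi fields (Lemma 4), and forces all conjugate points along the closed geodesic to have the same multiplicity. Morse theory and rational homotopy theory show that this multiplicity is $n-1$. A minimax argument then shows that all geodesics are closed.

## 2. Quoted results

Homology has rational coefficients unless stated otherwise.

**(Q1) Klingenberg's lemma** [dC, Ch. 13, Prop. 2.12]. Let $q$ be a nearest cut point of $p$. Either $q$ is conjugate to $p$ along a minimizing geodesic, or there are exactly two minimizing geodesics from $p$ to $q$ and they have opposite velocities at $q$.

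**(Q2) Morse theory** [Mi, §§14–17], [Pa]. Let $\Omega(p,q)$ be the manifold of $H^1$ paths $[0,1]\to M$ from $p$ to $q$, with energy $E(\sigma)=\int|\dot\sigma|^2$. The critical points are the geodesics. The nullity of a geodesic is the multiplicity of its endpoint as a conjugate point. Its index is the number of interior conjugate points, counted with multiplicity. Both can be computed on broken Jacobi fields, for any subdivision into pieces without conjugate points.

If all critical points are nondegenerate, then $\Omega(p,q)$ has the homotopy type of a CW complex with one $k$-cell for each geodesic of index $k$. In that case we call $E$ *perfect* if the homology of every sublevel set injects into that of $\Omega(p,q)$. Then each geodesic of index $k$ contributes one basis element to $H_k$ of its component, and this class is carried by every higher sublevel set.

**(Q3) Bifurcation at conjugate points** [PPT]. Let $\gamma(t)$ be conjugate to $\gamma(s)$ along a Riemannian geodesic $\gamma$. Then there are $t_k\to t$ and affinely parametrized geodesics $\gamma_k\ne\gamma$ with
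$$\gamma_k(s)=\gamma(s),\qquad \gamma_k(t_k)=\gamma(t_k),\qquad \dot\gamma_k(s)\to\dot\gamma(s).$$

**(Q4) Degree at a minimum** [Am]. If an isolated critical point of a smooth function on $\mathbb R^n$ is a local minimum, the gradient has local degree $+1$ there.

**(Q5) Rational homotopy** [FHT]. Let $X$ be a simply connected closed manifold and put $a_k=\dim\pi_{k+1}(X)\otimes\mathbb Q$. The Poincaré series of the based loop space $\Omega X$ is
$$\prod_{k\text{ odd}}(1+z^k)^{a_k}\prod_{k\text{ even}}(1-z^k)^{-a_k}.$$
The minimal Sullivan model of $X$ has $a_k$ generators in degree $k+1$.

**(Q6) Blaschke manifolds** [Be, Chs. 5 and 7, Apps. D and E]; see also [McK]. In a Blaschke manifold all geodesics are simple and closed of length $2\operatorname{diam}M$. By the Bott–Samelson theorem, $M$ has the integral cohomology ring of a CROSS, called its model. The model is $\mathbb{RP}^n$ if $\pi_1(M)\neq1$. If the model is $S^n$ or $\mathbb{RP}^n$, then $M$ is isometric to it up to scale. This last theorem is due to Green, Berger, Kazdan, Weinstein and Yang [Gr, Be, We, Ya].

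## 3. Short geodesics

Put
$$r=\operatorname{inj}M,\qquad \ell=2r.$$
Geodesics have unit speed unless indicated otherwise. When regarded as points of a path space, they are reparametrized on $[0,1]$.

**Lemma 1.**

(a) *Two distinct geodesic segments from $x$ to $y$ have total length at least $\ell$. Every nonconstant geodesic loop has length at least $\ell$.*

(b) *Distinct nonconstant geodesic segments from $x$ to $y$, each of length less than $\ell$, are embedded arcs with disjoint interiors.*

*Proof.* (a) If the total length is less than $2r$, both segments lie in the open ball $B(x,r)$. A geodesic from $x$ of length at least $r$ reaches distance $r$, so both segments are shorter than $r$. This contradicts the injectivity of $\exp_x$ on the open ball of radius $r$. For a loop, take the second segment to be constant.

(b) The segments are embedded by (a). Since they are distinct and embedded, they have different initial velocities and different final velocities. A common interior point would split them into two pairs of distinct segments with common endpoints. By (a), their total length would then be at least $2\ell$. ∎

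The next proposition proves Theorem A when the injectivity radius is realized by a conjugate point. The idea of producing a third short geodesic comes from [SS, Proposition 1]. We do it by a degree count.

**Proposition 2.** *Suppose $c(r)$ is conjugate to $c(0)$ along a geodesic $c$. For every $\varepsilon>0$ there is $\delta\in[0,\varepsilon)$ such that $c(0)$ and $c(r+\delta)$ are joined by a theta.*

*Proof.* Put $p=c(0)$, $q_\delta=c(r+\delta)$, $z_\delta=c((r+\delta)/2)$, and
$$F_\delta(z)=d(p,z)^2+d(z,q_\delta)^2.$$
Let $B$ be a small closed coordinate ball centered at $z_0$. For small $\delta\geq 0$ both distances are less than $r$ near $B$, so $F_\delta$ is smooth there.

A critical point of $F_\delta$ in $B$ is the midpoint of a geodesic from $p$ to $q_\delta$ of length less than $\ell$. By Lemma 1(b), three critical points give a theta. Suppose therefore that $F_\delta$ has at most two critical points in $B$ for all small $\delta\ge0$.

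Shrink $B$ so that $z_0$ is the only critical point of $F_0$ in $B$. We have $F_0\ge r^2/2=F_0(z_0)$ on $M$, so $F_0>F_0(z_0)$ on $\partial B$. By (Q4), $\deg(\nabla F_0,B)=1$.

Hence, for small $\delta>0$, we have $\deg(\nabla F_\delta,B)=1$, and $F_\delta|_B$ attains its minimum at an interior point. This point contributes $+1$ to the degree, by (Q4).

The point $z_\delta$ is also critical. It is nondegenerate for small $\delta>0$, because conjugate times along $c$ are isolated. It has positive index, because $c|_{[0,r+\delta]}$ has an interior conjugate point. So it is not the minimum, and it contributes $\pm1$. There are no other critical points, so the degree is $0$ or $2$, a contradiction. ∎

**Standing assumptions for Sections 4–6.**

- **(N)** No geodesic segment of length $r$ has conjugate endpoints.
- **(T)** There is no theta between points $x,y$ with $0<d(x,y)\le r$.

We will show that under these assumptions $M$ is a round $\mathbb{RP}^n$.

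## 4. Jacobi fields along shortest closed geodesics

Call an $\ell$-periodic geodesic $\gamma:\mathbb R\to M$ a *line*. By Lemma 1(a), a line induces an embedding of $\mathbb R/\ell\mathbb Z$.

Suppose $q$ is a cut point of $p$ with $d(p,q)=r$. Each of the two points is then a nearest cut point of the other. By (N) and (Q1), applied at both ends, there are exactly two minimizing geodesics between them, and together they form a line. Thus **lines exist**.

Moreover, **every geodesic loop of length $\ell$ extends to a line**. Indeed, its two halves are distinct minimizing geodesics of length $r$ with the same endpoints, so the preceding paragraph applies.

Part (a) of the next lemma is the chord argument of [SS].

**Lemma 3.** *Let $\gamma$ be a line.*

(a) *Every geodesic through two distinct points of $\gamma$ runs along $\gamma$.*

(b) *If $t-s\notin\ell\mathbb Z$, then $\gamma(t)$ is not conjugate to $\gamma(s)$ along $\gamma$.*

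*Proof.* (a) Suppose a geodesic segment $c$ joins distinct points of $\gamma$ and does not run along $\gamma$. It is nowhere tangent to $\gamma$, so it meets $\gamma$ at finitely many times. At some two consecutive such times it passes through distinct points $x,y$. The part of $c$ between these times and the two arcs of $\gamma$ from $x$ to $y$ form a theta. Since $d(x,y)\le r$, this contradicts (T).

(b) Otherwise take $\gamma_k,t_k$ as in (Q3). For large $k$ we have $\gamma(t_k)\ne\gamma(s)$. By (a), $\gamma_k(u)=\gamma(s+\lambda_k(u-s))$ for some $\lambda_k\to1$. The equation $\gamma_k(t_k)=\gamma(t_k)$ gives $(\lambda_k-1)(t_k-s)\in\ell\mathbb Z$. Hence $\lambda_k=1$ for large $k$, contradicting $\gamma_k\ne\gamma$. ∎

The following lemma is the key step. Note that the values of a field along a line at times $u$ and $u+\ell$ lie in the same tangent space.

**Lemma 4.** *Let $J$ be a normal Jacobi field along a line $\gamma$, and define the Jacobi field*
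$$Z(u)=J(u+\ell)-J(u).$$
*For every $u$, one of the vectors $Z(u)$, $Z(u+\ell)$ is a nonnegative multiple of the other.*

*Proof.* After shifting the parameter, suppose the assertion fails at $u=0$. This means that the straight segment from $Z(\ell)$ to $-Z(0)$ in $T_{\gamma(0)}M$ misses the origin. We construct a theta.

For $t\in(r,\ell)$, let $Y$ be the normal Jacobi field on $[t,\ell]$ with
$$Y(t)=Z(t),\qquad Y(\ell)=-Z(0).$$
Use a parallel frame and rescale $[t,\ell]$ to $[0,1]$. The curvature term in the Jacobi equation becomes $O((\ell-t)^2)$. So, as $t\to\ell$, the field $Y$ converges uniformly to the affine parametrization of the segment above. Fix $t$ so that
$$Y(u)\ne0\quad\text{for all }u\in[t,\ell]. \tag{1}$$

*Three geodesics.* We work in a tubular neighborhood of $\gamma$. A curve that is $C^1$-close to a piece of $\gamma$ can be reparametrized as a graph $u\mapsto\exp_{\gamma(u)}\xi(u)$, where $\xi$ is a small normal field. Points of such graphs can coincide only if their parameters agree modulo $\ell$.

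Choose a variation of $\gamma$ through geodesics with variation field $J$ and parameter $\eta$. Let $c_\eta$ be the piece of the varied geodesic that is a graph over $[0,\ell+t]$. We parametrize it as a graph. Its normal field is
$$C_\eta=\eta J+O(\eta^2).$$
Put $x=c_\eta(0)$ and $y=c_\eta(\ell+t)$.

By Lemma 3(b) and the inverse function theorem, there are geodesics $a_\eta$ from $x$ to $y$ and $b_\eta$ from $y$ to $x$, depending smoothly on $\eta$, with $a_0=\gamma|_{[0,t]}$ and $b_0=\gamma|_{[t,\ell]}$. Parametrize them as graphs over $[0,t]$ and $[t,\ell]$. They are embedded arcs with disjoint interiors, and in particular they are light rays.

The variation field of $b_\eta$ is the Jacobi field with value $J(\ell+t)$ at $t$ and value $J(0)$ at $\ell$. This field is $J+Y$. Hence the normal field $B_\eta$ of $b_\eta$ satisfies
$$B_\eta-C_\eta=\eta Y+O(\eta^2)\quad\text{uniformly on }[t,\ell]. \tag{2}$$
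From now on let $\eta\ne0$ be small.

*The interior of $c_\eta$ misses the closed arc $b_\eta$.* The only parameters in $(0,\ell+t)$ congruent modulo $\ell$ to an element of $[t,\ell]$ are those in $[t,\ell]$. For these, $B_\eta\neq C_\eta$ by (1) and (2). In particular the interior of $c_\eta$ avoids $x$ and $y$, so $c_\eta$ is a light ray.

*The interior of $c_\eta$ misses the interior of $a_\eta$.* At a common point we would have $a_\eta(u)=c_\eta(u)$ or $a_\eta(u)=c_\eta(u+\ell)$ for some $u\in(0,t)$.

Consider the map $TM\to M\times M$ that sends $\xi\in T_zM$ to $(z,\exp_z\xi)$. It is injective on the compact set $\{s\dot\gamma(0):0\le s\le t\}$. By Lemma 3(b), it is a local diffeomorphism at each point of that set. It is therefore injective on a neighborhood of that set.

Consequently, $a_\eta(u)=c_\eta(u)$ forces $a_\eta$ and $c_\eta$ to leave $x$ in the same direction. Then $c_\eta(t)=a_\eta(t)=y$, which is impossible because $c_\eta$ is a light ray. If instead $a_\eta(u)=c_\eta(u+\ell)$, the same argument applied backwards from $y$ gives $c_\eta(\ell)=a_\eta(0)=x$. This is impossible for the same reason.

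Thus $a_\eta$, $c_\eta$ and the reverse of $b_\eta$ form a theta. As $\eta\to0$ we have $d(x,y)\to\ell-t\in(0,r)$. This contradicts (T). ∎

**Lemma 5.** *If a Jacobi field $J$ along a line vanishes at $0$ and at $j\ell$ for some integer $j\ge1$, then it vanishes on $\ell\mathbb Z$.*

*Proof.* The field $J$ is normal, since it vanishes twice. Define $Z$ as in Lemma 4. It suffices to show that $Z$ vanishes on $\ell\mathbb Z$, so assume $Z\not\equiv0$.

The zeros of $Z$ are then discrete. For $u$ outside a countable set $S$, all the vectors $Z(u+h\ell)$, $h\in\mathbb Z$, are nonzero. By Lemma 4 they are positive multiples of one another. By continuity,
$$\langle Z(h\ell),Z(k\ell)\rangle\ge0\quad\text{for all }h,k\in\mathbb Z.$$
On the other hand,
$$\sum_{h=0}^{j-1}Z(h\ell)=J(j\ell)-J(0)=0.$$
Taking the inner product with $Z(0)$ gives $Z(0)=0$.

It follows that $Z'(0)\neq0$, so $Z(u)/|Z(u)|$ has opposite one-sided limits at $u=0$. For $u\notin S$ this unit vector equals $Z(u+h\ell)/|Z(u+h\ell)|$. If $Z(h\ell)$ were nonzero, the latter would be continuous at $u=0$. Hence $Z(h\ell)=0$ for every $h$. ∎

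## 5. The topology of the path space

Fix a point $p$ that lies on a line. For $v$ in the unit sphere $U_pM$, write $\gamma_v(s)=\exp_p(sv)$. Put
$$K=\{v\in U_pM:\exp_p(\ell v)=p\}=\{v\in U_pM:\gamma_v\text{ is a line}\}.$$
This set is compact and nonempty, and $K=-K$.

For $v\in K$, let $m(v)$ be the dimension of the space of Jacobi fields along $\gamma_v$ that vanish on $\ell\mathbb Z$. Then $m(-v)=m(v)$. By Lemmas 3(b) and 5, points conjugate to $p$ along $\gamma_v$ can occur only at the times $j\ell$, and each such time has multiplicity $m(v)$.

Together with Lemma 3(a), this describes all geodesics from $p$ to $\gamma_v(t)$.

> **(∗)** Let $v\in K$ and $0<t<r$. The critical points of $E$ on $\Omega(p,\gamma_v(t))$ are exactly
> $$\gamma_v|_{[0,\,j\ell+t]}\quad\text{and}\quad\gamma_{-v}|_{[0,\,j\ell+\ell-t]},\qquad j=0,1,2,\dots$$
> They are nondegenerate and have pairwise distinct energies. The two with label $j$ both have index $j\,m(v)$.

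**Lemma 6.** *We have $m(v)\ge1$ for all $v\in K$.*

*Proof.* Suppose $m(v)=0$. By (∗) and (Q2), the path space is homotopy equivalent to an infinite discrete set. So $M$ is aspherical and $\pi_1(M)$ is infinite. Every homotopy class of paths contains a geodesic, so (∗) also shows that $\gamma_v|_{[0,\ell]}$ generates $\pi_1(M,p)$. Thus $M$ is homotopy equivalent to a circle. This contradicts $H_n(M;\mathbb Z/2)\ne0$, since $n\geq2$. ∎

**Lemma 7.** *If $m(v)=1$, then near $v$ the set $K$ is a smooth one-dimensional submanifold of $U_pM$.*

*Proof.* Write $\gamma=\gamma_v$. Let $\Sigma$ be a small hypersurface disc through $z_0=\gamma(r)$, orthogonal to $\gamma$ there and meeting $\gamma$ nowhere else.

For $z\in\Sigma$ and small $|t|$, Lemma 3(b) gives locally unique geodesics from $p$ to $z$ near $\gamma|_{[0,r]}$, and from $z$ to $\gamma(t)$ near $\gamma|_{[r,\ell+t]}$. They depend smoothly on $(z,t)$. Let $f_t(z)$ be the sum of their lengths minus $(\ell+t)$. Then $f_t(z_0)=0$. By the first variation formula, $z$ is critical for $f_t:\Sigma\to\mathbb R$ exactly when the two pieces form an unbroken geodesic.

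We have three facts.

1. $f_0\ge0$, by Lemma 1(a).
2. For small $t>0$, the only critical point of $f_t$ is $z_0$, by Lemma 3(a).
3. The Hessian of $f_t$ at $z_0$ has the index and nullity of $\gamma|_{[0,\ell+t]}$. So it has index $0$ and nullity $1$ for $t=0$, and index $1$ and nullity $0$ for small $t>0$.

Choose coordinates $(s,w)\in\mathbb R\times\mathbb R^{n-2}$ on $\Sigma$, centered at $z_0$, such that $\partial_s$ spans the kernel of the Hessian of $f_0$. The $w$-block of the Hessian of $f_t$ is positive definite near $z_0$ for small $|t|$. So the equation $\partial_wf_t=0$ has a locally unique smooth solution $w=w(t,s)$ for $|t|,|s|\le\delta$, and $w(t,0)=0$. Put
$$g_t(s)=f_t(s,w(t,s)).$$
Critical points of $g_t$ correspond to critical points of $f_t$.

For small $t>0$, fact 3 gives $g_t''(0)<0$, and fact 2 says that $g_t$ has no critical point in $[-\delta,\delta]$ other than $0$. Hence $g_t\le0$ on this fixed interval. Letting $t\to0$ gives $g_0\le0$. By fact 1, $g_0\equiv0$.

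Every zero of $f_0$ is a minimum, hence a critical point. So near $z_0$ the zero set of $f_0$ is exactly the smooth arc $s\mapsto(s,w(0,s))$.

Finally, send $u\in U_pM$ near $v$ to the point where $\gamma_u$ crosses $\Sigma$ at a time near $r$. This map is a local diffeomorphism by (N). The zeros of $f_0$ correspond to the geodesic loops at $p$ of length $\ell$ near $\gamma$. So the map identifies $K$ near $v$ with that arc. ∎

**Lemma 8.** *There is $v\in K$ such that $E$ is perfect on $\Omega(p,\gamma_v(t))$ for all $t\in(0,r)$.*

*Proof.* If $m(v)\ge2$ for some $v\in K$, then no two indices in (∗) differ by one, so $E$ is perfect.

Otherwise $m\equiv1$ on $K$, by Lemma 6. By Lemma 7, $K$ is then a compact one-dimensional manifold without boundary. We use completing cycles, following Bott and Samelson [BS].

Take any $v\in K$ and put $\Omega=\Omega(p,\gamma_v(t))$. A critical point of index $j$ has the form $\sigma=\gamma_u|_{[0,j\ell+\tau]}$, where $(u,\tau)$ is $(v,t)$ or $(-v,\ell-t)$. Let $C$ be the circle in $K$ that contains $u$. Define $\Phi:C^j\to\Omega$ by
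$$\Phi(u_1,\dots,u_j)=\gamma_{u_1}|_{[0,\ell]}*\dots*\gamma_{u_j}|_{[0,\ell]}*\gamma_u|_{[0,\tau]},$$
parametrized with constant speed. This is a smooth embedding of a $j$-torus (a point if $j=0$). Its image contains $\sigma$, and $E$ has the constant value $e=E(\sigma)$ on it.

In a Morse chart at $\sigma$, write $E=e+|\xi_+|^2-|\xi_-|^2$, with $\xi_-\in\mathbb R^j$. The Hessian of $E$ vanishes on the tangent space of the torus at $\sigma$. So this tangent space meets $\{\xi_-=0\}$ trivially, and $\xi_-\circ\Phi$ is a local diffeomorphism at $(u,\dots,u)$.

Write $\Omega^a=\{E\le a\}$. It follows that $\Phi_*[C^j]\in H_j(\Omega^e)$ maps to a generator of
$$H_j(\Omega^e,\Omega^e\setminus\{\sigma\})\cong H_j(\Omega^{e+\delta},\Omega^{e-\delta})\cong\mathbb Q,$$
for small $\delta>0$. The relative homology vanishes in all other degrees. So the connecting homomorphisms of the pair $(\Omega^{e+\delta},\Omega^{e-\delta})$ are zero. This holds at every critical value, and therefore $E$ is perfect. ∎

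Fix $v$ as in Lemma 8, and write $\gamma=\gamma_v$ and $m=m(v)\geq1$.

**Proposition 9.** *We have $\pi_1(M)\cong\mathbb Z/2$, the loop $\gamma|_{[0,\ell]}$ is not contractible, and $m=n-1$.*

*Proof.* By (∗) and perfectness, $\Omega(p,\gamma(t))$ has Poincaré series $2/(1-z^m)$. In particular it has two components, so $\pi_1(M)\cong\mathbb Z/2$.

Each component contains a minimum of $E$. So the two geodesics of index zero, which are the two arcs of $\gamma$, lie in different components. Hence $\gamma|_{[0,\ell]}$ is not contractible.

Let $X$ be the universal cover of $M$. It is a closed simply connected $n$-manifold. Both components of the path space are homotopy equivalent to $\Omega X$, so $\Omega X$ has Poincaré series $1/(1-z^m)$. This series determines the exponents $a_k$ in (Q5), by induction on $k$.

If $m$ is even, then $a_m=1$ and all other $a_k$ vanish. The minimal model of $X$ is an exterior algebra on one generator of degree $m+1$.

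If $m$ is odd, write
$$\frac1{1-z^m}=\frac{1+z^m}{1-z^{2m}}.$$
Then $a_m=a_{2m}=1$ and all other $a_k$ vanish. The minimal model has generators $\alpha$ of degree $m+1$ and $\beta$ of degree $2m+1$, with $d\alpha=0$ and $d\beta=\lambda\alpha^2$. Since $H^*(X)$ is finite dimensional, $\lambda\ne0$.

In both cases $X$ has the rational cohomology of $S^{m+1}$. Since $X$ is closed and orientable, $n=m+1$. ∎

## 6. All geodesics are lines

The last step is an argument of Lusternik–Schnirelmann type. A homology class of degree $n-1$ appears at the minimal energy level, and a proper subset of $U_pM$ cannot carry it.

**Proposition 10.** *We have $K=U_pM$.*

*Proof.* Let $\Lambda\subset\Omega(p,p)$ be the component of noncontractible loops. By Lemma 1(a) and Proposition 9, the minimum of $E$ on $\Lambda$ is $\ell^2$. Every minimizer has the form $s\mapsto\exp_p(s\ell u)$ with $u\in K$. Put
$$\Lambda_\delta=\{\sigma\in\Lambda:E(\sigma)\le(\ell+\delta)^2\}.$$

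*Step 1: the map $H_{n-1}(\Lambda_\delta)\to H_{n-1}(\Lambda)$ is nonzero for every $\delta>0$.*

Take $0<t<\min(r,\delta/3)$. Let $\Omega_1$ be the component of $\Omega(p,\gamma(t))$ that contains $\gamma|_{[0,\ell+t]}$. This geodesic has index $m=n-1$. By perfectness, the set $\Omega_1\cap\{E\le(\ell+2t)^2\}$ carries a nonzero class of $H_{n-1}(\Omega_1)$.

Append to each path the reverse of $\gamma|_{[0,t]}$, giving the two pieces time intervals in the ratio $(\ell+2t):t$. This defines a homotopy equivalence $\Omega_1\to\Lambda$. It takes paths of energy at most $(\ell+2t)^2$ to loops of energy at most
$$(\ell+2t)(\ell+3t)+t(\ell+3t)=(\ell+3t)^2\le(\ell+\delta)^2.$$
This proves Step 1.

*Step 2: if $K\neq U_pM$, that map is zero for small $\delta$.*

Choose a small open neighborhood $V\ne U_pM$ of $K$. As a proper open subset of $S^{n-1}$, it satisfies $H_{n-1}(V)=0$.

For $u\in V$, let $\Psi(u)\in\Omega(p,p)$ be the broken geodesic with vertices
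$$p,\quad\gamma_u(\ell/4),\quad\gamma_u(\ell/2),\quad\gamma_u(3\ell/4),\quad p$$
at times $0,\frac14,\frac12,\frac34,1$. If $V$ is small, consecutive vertices are at distance close to $r/2$, so $\Psi$ is well defined and continuous. For $u\in K$, the loop $\Psi(u)$ is $s\mapsto\exp_p(s\ell u)$.

As $\delta\to0$, all elements of $\Lambda_\delta$ become uniformly close to minimizers. Indeed, by the Arzelà–Ascoli theorem and lower semicontinuity of the energy, every minimizing sequence in $\Lambda$ has a subsequence converging uniformly to a minimizer. Hence, for small $\delta$, the formula
$$\rho(\sigma)=\frac{\exp_p^{-1}\sigma(1/4)}{|\exp_p^{-1}\sigma(1/4)|}$$
defines a continuous map $\rho:\Lambda_\delta\to V$, and the loops $\sigma$ and $\Psi(\rho(\sigma))$ are pointwise at distance less than $r$.

Interpolating along minimizing geodesics shows that the inclusion $\Lambda_\delta\to\Omega(p,p)$ is homotopic to $\Psi\circ\rho$. So the induced map on $H_{n-1}$ factors through $H_{n-1}(V)=0$. Since $\Lambda$ is a component of $\Omega(p,p)$, this proves Step 2.

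The two steps together give $K=U_pM$. ∎

## 7. Proofs of the main results

**Proof of Theorem A.** Suppose that, for some $\varepsilon>0$, there is no theta between points at distance less than $r+\varepsilon$. Then (T) holds, and (N) holds by Proposition 2.

Lines exist. By Proposition 10, if a point $p$ lies on a line, then every geodesic through $p$ is a line. Every point of $M$ is joined to such a point $p$ by a geodesic, so every point lies on a line. Applying Proposition 10 at each point shows that all geodesics of $M$ are lines.

A minimizing segment of a line has length at most $r$. Hence $\operatorname{diam}M=r$, and $M$ is Blaschke. By Proposition 9, $\pi_1(M)\ne1$. By (Q6), $M$ is a round $\mathbb{RP}^n$. ∎

**Proof of Theorem B.** If $M$ is not Blaschke, it is not a round $\mathbb{RP}^n$. Apply Theorem A with $\varepsilon=\operatorname{diam}M-\operatorname{inj}M>0$. It gives points with $0<d(x,y)<\operatorname{diam}M$ and $b(x,y)\ge3$. So $M$ does not have cross blocking.

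The converse is due to Lafont and Schmidt [LS, §3]; we recall the argument. Let $M$ be Blaschke of diameter $D$, and let $0<d(x,y)<D$. By (Q6), any geodesic through $x$ and $y$ is simple and closed of length $2D$. Its shorter arc between them has length at most $D$, so it is the unique minimizing segment. Thus exactly one closed geodesic passes through $x$ and $y$, and its two arcs are the only light rays. ∎

**Proof of Corollary C.** By Theorem B, $M$ is Blaschke, so part 1 follows from (Q6).

The models $\mathbb{CP}^k$, $\mathbb{HP}^k$ ($k\ge2$) and the Cayley plane are even dimensional and are not rational homology spheres. So under any hypothesis in part 2, the model of $M$ is $S^n$ or $\mathbb{RP}^n$, and (Q6) applies.

For part 3, let $D=\operatorname{diam}M$, and let $F\subset M\setminus\{x\}$ be a finite set blocking the light from $x$ to itself. Each $u\in U_xM$ gives a light ray $s\mapsto\exp_x(su)$, $0\le s\le2D$. By the proof of Theorem B, a point of $F$ at distance less than $D$ from $x$ lies on only two of these rays. Therefore $\exp_x(Du)\in F$ for all but finitely many $u$, and by continuity for all $u$.

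Since $U_xM$ is connected, $\exp_x(Du)$ does not depend on $u$. Thus $M$ is homeomorphic to a closed ball with its boundary collapsed to a point, that is, to $S^n$. By (Q6), $M$ is round. ∎

**Remark.** Cross blocking cannot be dropped from the sphere theorem, even if sphere blocking is assumed at every point. Let $M=S^{2k+1}/\mu_q$, where $k\ge1$, $q\ge3$ is odd, and the group $\mu_q$ of $q$-th roots of unity acts by scalars.

A geodesic loop at $[x]$ lifts to an arc of a great circle from $x$ to $\omega x$, for some $\omega\in\mu_q$. If $\omega=1$, the arc passes through $-x$. If $\omega\ne1$, then $\omega$ is not real. The arc then lies in the Hopf circle through $x$ and projects onto the whole image of that circle. In both cases the loop passes through $[-x]\ne[x]$. So these lens spaces have sphere blocking.

## References

[Am] H. Amann, *A note on degree theory for gradient mappings*, Proc. Amer. Math. Soc. 85 (1982), 591–595.

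[Be] A. L. Besse, *Manifolds all of whose geodesics are closed*, Springer, 1978. Appendix D by M. Berger, Appendix E by J. L. Kazdan.

[BS] R. Bott and H. Samelson, *Applications of the theory of Morse to symmetric spaces*, Amer. J. Math. 80 (1958), 964–1029.

[dC] M. do Carmo, *Riemannian Geometry*, Birkhäuser, 1992.

[FHT] Y. Félix, S. Halperin and J.-C. Thomas, *Rational Homotopy Theory*, Graduate Texts in Mathematics 205, Springer, 2001.

[Gr] L. W. Green, *Auf Wiedersehensflächen*, Ann. of Math. 78 (1963), 289–299.

[LS] J.-F. Lafont and B. Schmidt, *Blocking light in compact Riemannian manifolds*, Geom. Topol. 11 (2007), 867–887.

[McK] B. McKay, *Summary of progress on the Blaschke conjecture*, arXiv:1309.1326.

[Mi] J. Milnor, *Morse Theory*, Princeton University Press, 1963.

[Pa] R. Palais, *Morse theory on Hilbert manifolds*, Topology 2 (1963), 299–340.

[PPT] P. Piccione, A. Portaluri and D. V. Tausk, *Spectral flow, Maslov index and bifurcation of semi-Riemannian geodesics*, Ann. Global Anal. Geom. 25 (2004), 121–149.

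[SS] B. Schmidt and J. Souto, *A characterization of round spheres in terms of blocking light*, Comment. Math. Helv. 85 (2010), 259–271. Results are cited as in arXiv:0704.3642.

[So] K. Song, *Blaschke conjecture and complex geometry*, arXiv:2609.23822.

[We] A. Weinstein, *On the volume of manifolds all of whose geodesics are closed*, J. Differential Geom. 9 (1974), 513–517.

[Ya] C. T. Yang, *Odd-dimensional wiedersehen manifolds are spheres*, J. Differential Geom. 15 (1980), 91–96.
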